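\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\newtheorem{prob}{Problem}[section]
\newtheorem*{teoA}{Theorem A}

\newcommand{\R}{\mathbb{R}}
\newcommand{\XH}{\mathfrak{X}_H^r(M)}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[$C^r$-closing by closest returns]{A short proof of $C^r$-closing
for contracting flows on 2--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the $C^r$ Closing Lemma of
Gutierrez and Pires for flows on closed surfaces, orientable or not.
The periodic trajectory comes from a closest return and a single
twist--perturbation.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the following question, in the case of surfaces.

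\begin{prob}[$C^r$ Closing Lemma]\label{prob}
Given a non--wandering point $p$ of a $C^r$ vector field $X$ on a compact
manifold, is $X$ a $C^r$ limit of vector fields for which $p$ lies on a
periodic trajectory?
\end{prob}

For $r=1$ the answer is yes, by C.~Pugh \cite{Pu}. For $r\ge2$ there are
obstacles already on the torus: C.~Gutierrez \cite{G2} showed that
perturbations supported near $p$ may not suffice, and C.~Carroll
\cite{Ca} that twisting the flow along a transversal may fail. Positive
results on orientable surfaces can be found in \cite{G3} and in the
survey \cite{AZ}. C.~Gutierrez and B.~Pires \cite{GP} solved
Problem~\ref{prob} on every closed surface, for vector fields with
hyperbolic singularities, at the points of a quasiminimal set whose
Poincar\'e maps contract. This is Theorem~A below.

The proof in \cite{GP} is indirect. It finds dense separatrices by means
of the Denjoy--Schwartz Theorem and the classification of limit sets, and
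it joins two of them by a twist. The structure theorem of \cite{G1} is
then used to show that, unless a periodic trajectory can be created,
recurrence survives the twist, and a perturbation argument shows that
contraction survives too. Thus saddle--connections can be created one
after another, until there are more of them than the saddles allow.

None of these steps is needed here. We take a finite orbit of the
Poincar\'e map $P$ and keep only the part between its two closest points.
Its points are then well separated, so they can be enclosed in a cycle of
disjoint intervals whose lengths are comparable to the closest distance.
The contraction would send each interval into the next, were it not that
some of the finitely many discontinuities of $P$ may lie inside them. We
move each such discontinuity to an end of the interval that contains it,
and the Intermediate Value Theorem gives a periodic point. The
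perturbation is $C^r$--small because it is a linear combination, with
small coefficients, of finitely many vector fields fixed in advance.

Several ideas are borrowed. Selecting a closest return goes back to Pugh
\cite{Pu}. Lemma~\ref{finite} is due to M.~Peixoto \cite{Pe} (see also
\cite{PM}); we include a proof. Twist--perturbations are used in
\cite{Pe,GP}, and it is suggested in \cite{GP} that, to avoid losing a
derivative, one should use flow box coordinates only for estimates. That
a piecewise contraction acquires periodic behaviour when its
discontinuities are displaced is known from the work of J.~Br\'emont
\cite{Br}, E.~Catsigeras and R.~Budelli \cite{CB}, A.~Nogueira, B.~Pires
and R.~Rosales \cite{NPR1,NPR2}, and J.~P.~Gaiv\~ao \cite{Ga}. Those
papers describe all the orbits of a typical map, and their maps are
defined on a whole interval or ball. We need only one periodic orbit, and
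the domain of $P$ may omit entire intervals. The contribution of this note
is Lemma~\ref{key}, which reads the required displacement off one finite
orbit and is insensitive to such holes.

\section{Statement of the results}

Let $M$ be a closed smooth Riemannian surface and let $1\le r\le\infty$.
We write $\mathfrak{X}^r(M)$ for the space of $C^r$ vector fields with the
$C^r$ topology, and $\XH$ for the set of those whose singularities are all
hyperbolic, hence finite in number. The flow of $X$ is $\{X_t\}_{t\in\R}$.
A trajectory is \emph{non--trivial recurrent} if it is neither a
singularity nor periodic and is contained in its own $\alpha$--limit set
or $\omega$--limit set. The same name is given to its points, and its
closure is called a \emph{quasiminimal set}.

A \emph{transversal segment} is an open arc $\Sigma$ whose closure
$\overline\Sigma$ is a smoothly embedded compact arc transversal to $X$.
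Arc length identifies $\Sigma$ with an interval of $\R$. For $x\in\Sigma$,
let $\tau(x)\in(0,\infty]$ be the first positive time at which the
trajectory of $x$ meets $\overline\Sigma$. The \emph{forward Poincar\'e
map} of $\Sigma$ is
\[
P(x)=X_{\tau(x)}(x),\qquad
\dom(P)=\{x\in\Sigma:\ \tau(x)<\infty,\ X_{\tau(x)}(x)\in\Sigma\}.
\]
By transversality, $\dom(P)$ is open, and $\tau$ and $P$ are $C^1$ on it.

\begin{defi}[\cite{GP}]\label{icp}
The vector field $X$ has the infinitesimal contraction property at
$N\subset M$ if, given a non--trivial recurrent point $p\in N$ and
$\kappa\in(0,1)$, each transversal segment through $p$ has a subsegment
through $p$ whose forward Poincar\'e map satisfies $|DP|<\kappa$ on
$\dom(P)$.
\end{defi}

\begin{teoA}
Let $X\in\XH$ have the infinitesimal contraction property at a
quasiminimal set $N$, and let $p\in N$. Then every $C^r$ neighborhood of
$X$ contains a vector field $Y\in\XH$ with a periodic trajectory through
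$p$.
\end{teoA}

This is \cite[Theorem A]{GP}, where $r\ge2$ and $X$ is required to have a
singularity. Neither restriction plays a role below, and $Y$ will have
exactly as many singularities as $X$. We use Definition~\ref{icp} only
with $\kappa=1/10$. The localized form of the result is obtained on the
way, as Theorem~\ref{local}.

\section{Preliminaries}

From now on, $X\in\XH$, $\Sigma$ is a transversal segment to $X$, and $P$
is its forward Poincar\'e map.

\begin{lem}[Peixoto]\label{finite}
There is a finite set $D\subset\Sigma$ such that $\dom(P)$ is a union of
connected components of $\Sigma\setminus D$.
\end{lem}

\begin{proof}
Let $D$ consist of those endpoints of components of $\dom(P)$ that lie in
$\Sigma$. We must show that $D$ is finite. Let $c\in D$ be an endpoint of
the component $J$. As $c\notin\dom(P)$, either $c$ first returns to
$\overline\Sigma$ at an endpoint of $\Sigma$, which happens for at most
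two points $c$, or $c$ never returns. Assume the latter. By continuity of
the flow, $\tau(x)\to\infty$ as $x\to c$ in $J$.

Suppose that $\omega(c)$ contains a regular point. Moving that point along
the flow, we may take it outside $\overline\Sigma$. So the positive
semitrajectory of $c$ crosses infinitely often some transversal segment
$T$ with $\overline T\cap\overline\Sigma=\emptyset$. For $x\in J$, let
$\nu(x)<\infty$ be the number of times the arc
$\{X_t(x):0<t<\tau(x)\}$ crosses $T$. These arcs are pairwise disjoint, so
at most two of them contain an endpoint of $T$. At every other $x\in J$
the function $\nu$ is locally constant, by transversality. Hence $\nu$ is
constant on the part of $J$ close to $c$. But any finite number of the
crossings made by $c$ persist for $x$ near $c$, and they occur before time
$\tau(x)$. Thus $\nu(x)\to\infty$ as $x\to c$, a contradiction.

The connected set $\omega(c)$ is therefore a single singularity. It is not
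a source. Nor is it a sink, since the points of $J$ near $c$ would then be
trapped near it before returning to $\Sigma$. So it is a saddle, and $c$
is the last point at which one of its stable separatrices meets
$\overline\Sigma$. There are only finitely many separatrices.
\end{proof}

\section{Twist--Perturbations}

The next lemma says that the points of $D$ can be displaced independently
of each other.

\begin{lem}\label{twist}
Let $D\subset\Sigma$ be finite, let $V$ be a neighborhood of
$\overline\Sigma$ in $M$, and let $\mathcal V$ be a neighborhood of $X$ in
$\mathfrak X^r(M)$. The following holds for all sufficiently small
$\rho>0$. Given, for each $c\in D$, a point $c'$ with $|c'-c|\le\rho$,
there exist $Y\in\mathcal V\cap\XH$, with $Y-X$ supported in $V$, and an
increasing homeomorphism $E:\Sigma\to\Sigma$ such that:
\begin{itemize}
\item[$(a)$] $E(c')=c$ for all $c\in D$;
\item[$(b)$] $|E(x)-x|\le2\rho$ for all $x\in\Sigma$;
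\item[$(c)$] every periodic point of $P\circ E$ lies on a periodic
trajectory of $Y$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $\epsilon>0$ so that $(t,y)\mapsto X_t(y)$ is a $C^1$ embedding of
$[0,\epsilon]\times\overline\Sigma$ onto a flow box $B\subset V$. In the
coordinates $(t,y)$ we have $X=\partial_t$. Choose pairwise disjoint open
intervals $I_c\subset\Sigma$ with $c\in I_c$, and put
$S_c=(0,\epsilon)\times I_c$.

Fix $c\in D$. There is a $C^\infty$ vector field $W_c$ on $M$, compactly
supported in $S_c$, such that, writing
$W_c=\alpha\,\partial_t+\beta\,\partial_y$ with $\alpha,\beta$ continuous,
the function $g(y)=\int_0^\epsilon\beta(t,y)\,dt$ satisfies
\[
g(c)=1,\qquad \sup|g|\le 3/2.
\]
Indeed, take bump functions $\phi$ on $(0,\epsilon)$ and $\psi$ on $I_c$
with $\int\phi=1$ and $0\le\psi\le\psi(c)=1$. The continuous vector field
$\phi(t)\psi(y)\,\partial_y$ has $g=\psi$. Approximate it uniformly by a
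smooth field compactly supported in $S_c$, and divide that field by its
value of $g(c)$.

For small $|s|$, the trajectories of $X+sW_c$ cross $S_c$ from $t=0$ to
$t=\epsilon$, along graphs of solutions of
\[
\frac{dy}{dt}=\frac{s\,\beta(t,y)}{1+s\,\alpha(t,y)} .
\]
The transit map $E_s:y(0)\mapsto y(\epsilon)$ is an increasing
homeomorphism of $I_c$ that depends continuously on $s$. Since
$y(t)-y(0)=O(s)$ and $\beta$ is uniformly continuous, integration gives
\begin{equation}\label{expansion}
E_s(y)=y+s\,g(y)+o(s)\qquad\text{uniformly in }y\in I_c.
\end{equation}
Let $\rho$ be small and $|c'-c|\le\rho$. Then $g(c')$ is close to $1$, so
\eqref{expansion} yields $E_{-5\rho/4}(c')<c<E_{5\rho/4}(c')$. Hence
$E_{s_c}(c')=c$ for some $|s_c|\le5\rho/4$. By \eqref{expansion} again,
$|E_{s_c}(y)-y|\le\frac{15}{8}\rho+o(\rho)\le2\rho$ on $I_c$.

Now set
\[
Y=X+\sum_{c\in D}s_cW_c ,
\]
and let $E$ be $E_{s_c}$ on each $I_c$ and the identity elsewhere. Then
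$(a)$ and $(b)$ hold. The fields $W_c$ do not depend on $\rho$, so
$Y\in\mathcal V$ when $\rho$ is small. Moreover, $Y$ has no zeros in $B$
and equals $X$ outside $B$, so $Y\in\XH$.

Finally, the $Y$--trajectory of $x\in\Sigma$ leaves $B$ at
$X_\epsilon(E(x))$. It then follows $X$ until it enters $B$ again, which it
can do only through $\overline\Sigma$. If $E(x)\in\dom(P)$, it therefore
returns to $\Sigma$ at $P(E(x))$. This gives $(c)$.
\end{proof}

\section{$C^r$-Closing Results}

\begin{lem}\label{key}
Suppose that $\Sigma$ contains a non--trivial recurrent point $p$ and that
$|DP|\le1/10$ on $\dom(P)$. Let $D$ be as in Lemma~\ref{finite}. There
exist arbitrarily small $d>0$ and points $c'\in\Sigma$, $c\in D$, with
$|c'-c|\le3d$, such that $P\circ E$ has a periodic point for every
increasing homeomorphism $E:\Sigma\to\Sigma$ satisfying
\[
E(c')=c\quad(c\in D),\qquad\quad |E(x)-x|\le6d\quad(x\in\Sigma).
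\]
\end{lem}

\begin{proof}
\emph{The closest return.} Fix a compact interval $K\subset\Sigma$ whose
interior contains $D\cup\{p\}$. The trajectory of $p$ is recurrent and
passes at most once through each endpoint of $\Sigma$. Hence there are
finite $P$--orbits, made of two or more distinct points, that begin and
end as close to $p$ as we wish. Among the points of such an orbit that lie
in $K$, take two at minimal distance, call that distance $2d$, and keep
only the part of the orbit that runs from one to the other. We obtain
\[
x_0,\ x_1=P(x_0),\ \dots,\ x_n=P(x_{n-1}),\qquad
x_0,x_n\in K,\qquad |x_n-x_0|=2d>0,
\]
where $n\ge1$ and any two of these points that lie in $K$ are at least
$2d$ apart. Since $d$ can be made arbitrarily small, we may assume that
$\dist(K,\partial\Sigma)>d$ and that $[c-4d,c+4d]\subset K$ for all
$c\in D$.

Let $J_0\subset\Sigma$ be the open $d$--neighborhood of the segment joining
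$x_0$ to $x_n$, and let $J_k=(x_k-d,x_k+d)\cap\Sigma$ for $0<k<n$. Every
point of $\overline{J_k}$ is within $3d$ of $x_k$, for $0\le k<n$. By the
minimality of $d$, the intervals $J_k$ with $x_k\in K$ are pairwise
disjoint. In particular,
\begin{equation}\label{disjoint}
\text{for each $c\in D$, the $J_k$ that meet $[c-3d,c+3d]$ are pairwise
disjoint.}
\end{equation}

\emph{Moving the discontinuities.} Let $c\in D$. None of
$x_0,\dots,x_{n-1}$ equals $c$, because they belong to $\dom(P)$. If $c$
lies in no $J_k$, put $c'=c$. Otherwise $c$ lies in exactly one of these
intervals, say $J_l$, and we let $c'$ be the endpoint of $J_l$ on the same
side of $x_l$ as $c$. In both cases $|c'-c|\le3d$, and for $0\le k<n$,
\begin{equation}\label{side}
x_k<c\ \Longrightarrow\ J_k\subset(-\infty,c'),\qquad
x_k>c\ \Longrightarrow\ J_k\subset(c',\infty).
\end{equation}
This is clear if $c$ lies in no $J_k$. If $c\in J_l$, it holds for $k=l$
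by the choice of $c'$. It holds for $k\ne l$ because, by
\eqref{disjoint}, the open interval $J_k$ misses the segment from $c$ to
$c'$, which is contained in $\overline{J_l}$.

\emph{Closing.} Let $E$ be as in the statement and let $0\le k<n$. By
\eqref{side}, $E(J_k)$ and $x_k$ lie on the same side of every $c\in D$.
So they lie in the same component of $\Sigma\setminus D$, and this
component is contained in $\dom(P)$. By the Mean Value Theorem, for all
$x\in J_k$,
\[
|P(E(x))-x_{k+1}|\le\tfrac1{10}\,|E(x)-x_k|\le\tfrac1{10}(6d+3d)
=\tfrac{9}{10}\,d .
\]
Thus $P\circ E$ maps $J_k$ continuously into $J_{k+1}$ for $k<n-1$, and it
maps $J_{n-1}$ continuously into
\[
Q=\left[x_n-\tfrac9{10}d,\ x_n+\tfrac9{10}d\right]\subset J_0 .
\]
Therefore $(P\circ E)^n$ is a continuous map of the compact interval $Q$
into itself, and it has a fixed point.
\end{proof}

\begin{teo}[Localized $C^r$ Closing Lemma]\label{local}
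Let $X\in\XH$, and let $\Sigma$ be a transversal segment that contains a
non--trivial recurrent point and satisfies $|DP|\le1/10$ on $\dom(P)$. For
all neighborhoods $V$ of $\overline\Sigma$ and $\mathcal V$ of $X$, some
$Y\in\mathcal V\cap\XH$ with $Y-X$ supported in $V$ has a periodic
trajectory that meets $\Sigma$.
\end{teo}

\begin{proof}
Take $D$ from Lemma~\ref{finite}. Take $d$ and the points $c'$ from
Lemma~\ref{key}, with $d$ so small that Lemma~\ref{twist} applies with
$\rho=3d$, and let $Y$ and $E$ be given by that lemma. By $(a)$, $(b)$ and
Lemma~\ref{key}, the map $P\circ E$ has a periodic point. By $(c)$, this
point lies on a periodic trajectory of $Y$.
\end{proof}

\begin{teoA}
Let $X\in\XH$ have the infinitesimal contraction property at a
quasiminimal set $N$, and let $p\in N$. Then every $C^r$ neighborhood of
$X$ contains a vector field $Y\in\XH$ with a periodic trajectory through
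$p$.
\end{teoA}

\begin{proof}
Non--trivial recurrent points are dense in $N$. By Definition~\ref{icp},
every neighborhood of $p$ therefore contains a transversal segment to
which Theorem~\ref{local} applies. Hence there are vector fields
$Y_j\in\XH$ converging to $X$ in the $C^r$ topology, and points
$p_j\to p$, such that $p_j$ lies on a periodic trajectory of $Y_j$.

In a smooth chart around $p$, fix a bump function $\chi$ equal to $1$ near
$p$, and set $h_j(z)=z+\chi(z)(p-p_j)$, extended by the identity outside
the chart. For large $j$, the map $h_j$ is a diffeomorphism of $M$ with
$h_j(p_j)=p$, and $h_j\to\mathrm{id}$ in the $C^\infty$ topology. So the
vector fields $(h_j)_*Y_j$ belong to $\XH$, converge to $X$ in the $C^r$
topology, and have periodic trajectories through $p$.
\end{proof}

\end{document}
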